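# There is only one associative Littlewood–Richardson rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov and Koshevoy proved that several explicit associativity bijections for Littlewood–Richardson coefficients coincide, and that several explicit commutativity bijections coincide. We prove that all coherent ones coincide, for every connected complex reductive group. Take any sets whose cardinalities are the tensor product multiplicities, and any associativity bijections satisfying the pentagon axiom. This structure is isomorphic, in exactly one way, to the one given by Kashiwara's crystals. For $GL_n$ it is therefore the hive model with the octahedron recurrence. It also carries exactly one compatible commutativity bijection.

## 1. Introduction

### Previous results

Knutson, Tao and Woodward [KTW] used the octahedron recurrence to construct an associativity bijection for hives. Danilov and Koshevoy showed that it coincides with the associativity bijection for arrays [DK1, Theorem 3]. Their main result [DK1, Theorem 4] (see also [DK2]) identifies five commutativity bijections: the array commuter, the Henriques–Kamnitzer hive commuter, and the maps $\rho_1,\rho_2,\rho_2'$ of Pak and Vallejo [PV].

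The strongest related results I know are the following.

- The remaining Pak–Vallejo map $\rho_3$ is an involution (Azenhas, King and Terada [AKT]) and coincides with the others (Azenhas [Az]).
- Henriques and Kamnitzer constructed a commutor for the crystals of any reductive Lie algebra and proved that it satisfies the cactus axiom [HK1]. For $\mathfrak{gl}_n$ they identified the crystal associator and commutor with those given by the octahedron recurrence [HK2].
- Kamnitzer and Tingley described this commutor by Kashiwara's involution [KT]. Savage proved that their definition satisfies the cactus axiom for every symmetrizable Kac–Moody algebra [Sa].
- Alqady, He and Tubbenhauer gave presentations of the monoidal categories of crystals [AHT].

These results construct or compare particular models. There are also uniqueness theorems, but they assume more structure. Joseph's theorem [Jo, §6.4] assumes that crystal operators and their tensor product rule are given. The theorems of Kazhdan and Wenzl in type A [KW], and of Tuba and Wenzl in types B, C, D [TW], concern rigid categories, and the category of crystals is not rigid [EP, §3.1].

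### New results

Let $G$ be a connected complex reductive group with weight lattice $P$ and dominant weights $P_+$. Let $\Lambda=P_+$. For $G=GL_n$ we also allow $\Lambda$ to be the set of partitions with at most $n$ parts, as in [DK1]. Let $c_{\lambda\mu}^\nu$ be the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$.

**Definition.** A *rule* on $\Lambda$ consists of sets $M_{\lambda\mu}^\nu$ of cardinality $c_{\lambda\mu}^\nu$ and bijections
$$
A:\ \bigsqcup_\tau M_{\kappa\lambda}^\tau\times M_{\tau\mu}^\pi\ \longrightarrow\ \bigsqcup_\nu M_{\lambda\mu}^\nu\times M_{\kappa\nu}^\pi
$$
satisfying the pentagon axiom. That is, the two composites of these bijections leading from the bracketing $((12)3)4$ to $1(2(34))$ agree. An *isomorphism* of rules is a family of bijections $M_{\lambda\mu}^\nu\to {M'}_{\lambda\mu}^\nu$ intertwining $A$ and $A'$.

The connected components of tensor products of crystals form the *crystal rule*. Nothing about linearity, positivity or root operators is assumed of a general rule.

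**Theorem A.** *Every rule on $\Lambda$ is isomorphic to the crystal rule, and the isomorphism is unique.*

By [HK2], every rule for $GL_n$ is thus uniquely isomorphic to hives with the octahedron recurrence.

Call a family of maps $s:M_{\lambda\mu}^\nu\to M_{\mu\lambda}^\nu$ *coherent* if
$$
A(m_1,m_2)=(m_3,m_4)\quad\Longrightarrow\quad A(sm_3,sm_4)=(sm_1,sm_2). \tag{1}
$$
This is the cactus axiom written on multiplicity sets. Call the unique element of $M_{\lambda\mu}^{\lambda+\mu}$ *Cartan*.

**Theorem B.** *Every rule has exactly one coherent family $s$, and $s^2=\mathrm{id}$. Any family of maps that satisfies (1) whenever $m_1$ is Cartan is already equal to $s$. The same statements hold for the crystal rule of any symmetrizable Kac–Moody algebra.*

For crystals, $s$ is the commutor of [HK1, KT, Sa], and what is new is its uniqueness. For $GL_n$, it is the common value of the five maps in [DK1, Theorem 4]. So no other coherent commutativity bijection exists, on hives, arrays, tableaux or any other model. We rely on the cited papers for the fact that those particular algorithms compute $s$.

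**Corollary C.** *On the set of all partitions, with the Littlewood–Richardson coefficients as cardinalities, there is exactly one rule up to unique isomorphism. It has a unique coherent family of bijections $s$. It also has a unique family of transposition bijections $M_{\lambda\mu}^\nu\to M_{\lambda^t\mu^t}^{\nu^t}$ intertwining $A$. These two families are commuting involutions.*

The key step, in §3, is to characterize the Cartan elements using associativity alone. In §§4–6 we use this to build crystals from an arbitrary rule. We identify them in §7 and prove uniqueness in §8.

## 2. Preliminaries

### Weights and crystals

Write $\lambda(i)=\langle\lambda,\alpha_i^\vee\rangle$ and $\mathbb N=\{0,1,2,\dots\}$. Let $Q_+$ be the $\mathbb N$-span of the simple roots, and write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$.

The monoid $\Lambda$ is finitely generated and generates the group $P$. If $\lambda,\mu\in\Lambda$, then all dominant weights of $V_\lambda$ and of $V_\lambda\otimes V_\mu$ lie in $\Lambda$. The submonoid
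$$\Lambda^i=\{\kappa\in\Lambda:\kappa(i)=0\}$$
contains elements with all $\kappa(j)$, $j\ne i$, arbitrarily large. "For large $\lambda$" means for all $\lambda$ in some translate $\lambda_0+\Lambda$ with $\lambda_0\in\Lambda$.

Call $z\in\Lambda$ *central* if $\dim V_z=1$. For each $\lambda\in\Lambda$, fix $\lambda^\dagger\in\Lambda$ with $V_{\lambda^\dagger}\cong V_\lambda^*\otimes V_z$ for some central $z$. Then $c_{\lambda\lambda^\dagger}^z=c_{\lambda^\dagger\lambda}^z=1$.

All our crystals are seminormal: $\varepsilon_i(b)$ and $\varphi_i(b)$ are the distances from $b$ to the ends of its $i$-string, and $\varphi_i(b)-\varepsilon_i(b)=(\operatorname{wt}b)(i)$. On $x\otimes y$, the operator $f_i$ acts on $x$ if $\varphi_i(x)>\varepsilon_i(y)$, and on $y$ otherwise. The operator $e_i$ acts on $x$ if $\varphi_i(x)\ge\varepsilon_i(y)$, and on $y$ otherwise.

We use the following standard facts [Ka]. The crystal $K(\lambda)$ of $V_\lambda$ has the character of $V_\lambda$, and the $f_i$ generate it from its highest element $u_\lambda$. The components of $K(\lambda)\otimes K(\mu)$ are copies of crystals $K(\nu)$. Their highest elements are the $u_\lambda\otimes b$ with $\varepsilon_j(b)\le\lambda(j)$ for all $j$. Hence
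$$
c_{\lambda\mu}^{\lambda+\beta}=\#\{b\in K(\mu):\ \operatorname{wt}b=\beta,\ \ \varepsilon_j(b)\le\lambda(j)\text{ for all }j\}. \tag{2}
$$
In particular $\sum_\nu c_{\lambda\mu}^\nu\le\dim V_\mu$. Call $\lambda$ *$\mu$-deep* if equality holds. The highest weights of the summands are then the $\lambda+\beta$, where $\beta$ runs over the weights of $V_\mu$ with multiplicity. Large $\lambda$ are $\mu$-deep.

### Simplices

Fix a rule $M$. Call $m\in M_{\lambda\mu}^\nu$ a *triangle*, with *inputs* $(\lambda,\mu)$, *output* $\nu$ and *defect* $\lambda+\mu-\nu\in Q_+$. A triangle with a central input is determined by its inputs.

A *simplex* on a finite ordered vertex set consists of labels $\ell_{ab}\in\Lambda$ for $a<b$ and triangles $(abc)\in M_{\ell_{ab}\ell_{bc}}^{\ell_{ac}}$ for $a<b<c$, such that
$$
A\big((abc),(acd)\big)=\big((bcd),(abd)\big)\qquad(a<b<c<d).
$$
A simplex on four vertices is a *tetrahedron*. A tetrahedron $0123$ is determined by the pair $(012),(023)$, and also by the pair $(123),(013)$.

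Place the vertices in order around a convex polygon.

**Gluing.** *Any compatible labelling of the edges and triangles of one triangulation extends uniquely to a simplex.*

This is Mac Lane's coherence theorem [ML], in the form used for 2-Segal sets [DyK]. Indeed, $A^{\pm1}$ transports labellings along flips, and coherence makes the result independent of the sequence of flips. The triangulations containing a given triangle or edge are connected by flips that leave it untouched, so its label is well defined.

Reversing the order of the vertices gives the *opposite rule* $M^{\rm op}$, with sets $M_{\mu\lambda}^\nu$ and associator $A^{-1}$. "By symmetry" will mean by passing to $M^{\rm op}$.

## 3. Cartan triangles

**Proposition 1.** *In a tetrahedron $0123$, if $(013)$ is Cartan then $(012)$ is Cartan. If $(023)$ is Cartan then $(123)$ is Cartan.*

We first construct a family of triangles with this property. We then show that it is the Cartan family.

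Call a triangle $(012)$ *right-free* if it is a face of a tetrahedron $0123$ with $\ell_{13}$ central. Call it *left-free* if it is a face of a tetrahedron $v012$, where $v<0$, with $\ell_{v1}$ central.

**Lemma 2.** *For given inputs $(\lambda,\mu)$ there is exactly one right-free triangle and exactly one left-free triangle, and they are equal.*

*Proof.* Take a triangle $(123)$ with inputs $(\mu,\mu^\dagger)$ and central output $z$. Glue it to the unique triangle $(013)$ with inputs $(\lambda,z)$. This produces a right-free triangle. A left-free one exists by symmetry.

Now take any two witnessing tetrahedra $v012$ and $0123$, each with $\ell_{01}=\lambda$ and $\ell_{12}=\mu$. Glue their triangles $(v01)$ and $(123)$ to the unique triangle $(v13)$ with the two central inputs. In the resulting simplex, $(v12)$ and $(013)$ each have a central input, so they agree with those of the given tetrahedra. Hence both given tetrahedra are faces of this simplex, and their triangles $(012)$ agree. ∎

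Call this triangle *free*. Denote it by $T(\lambda,\mu)$, and denote its output by $\lambda*\mu$.

**Lemma 3.**

(a) *In a tetrahedron, if $(013)$ is free then so is $(012)$. If $(023)$ is free then so is $(123)$.*

(b) *For all $\kappa,\lambda,\mu$ there is an injection $L_\kappa$ from triangles with inputs $(\lambda,\mu)$ to triangles with inputs $(\kappa*\lambda,\mu)$. It changes the output $\nu$ to $\kappa*\nu$.*

(c) *The operation $*$ is associative.*

(d) *If $\kappa*\lambda=\kappa*\lambda'$ and $\lambda*\mu=\lambda'*\mu$, then $\lambda=\lambda'$.*

*Proof.* (a) Suppose $(013)$ is free. Glue the given $(123)$, a triangle $(134)$ with central output, and the unique $(014)$ with first input $\ell_{01}$. In the resulting simplex, $(013)$ and $(012)$ are both right-free. Its face $0123$ has the same $(123)$ and $(013)$ as the given tetrahedron, so the two are equal. The second assertion follows by symmetry.

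(b) Given $m$ with output $\nu$, glue $(123)=m$ to $(013)=T(\kappa,\nu)$, and put $L_\kappa m=(023)$. By (a), $(012)=T(\kappa,\lambda)$, which does not depend on $m$. So $L_\kappa m$ determines the tetrahedron, and hence $m$.

(c) Fix a triangle $(234)$ with inputs $(\mu,\mu^\dagger)$ and central output $z$. Glue it to the unique $(124)$ with inputs $(\lambda,z)$ and to $(014)=T(\kappa,\lambda+z)$. Then $(123)$ and $(023)$ are right-free, while $(012)$ and $(013)$ are free by (a). Therefore $(\kappa*\lambda)*\mu=\ell_{03}=\kappa*(\lambda*\mu)$.

(d) Use the same simplex, keeping $\kappa$ and $(234)$ fixed. Since $\ell_{24}$ is central, the tetrahedron $0234$ depends only on $\ell_{02}=\kappa*\lambda$. So the same is true of $(034)$. The triangle $(013)=T(\kappa,\lambda*\mu)$ depends only on $\lambda*\mu$. These two triangles determine the tetrahedron $0134$, and thus $\ell_{14}=\lambda+z$. ∎

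**Lemma 4.** *For each $\kappa\in\Lambda$ there are dominant weights $\delta(\kappa),\delta'(\kappa)$ of $V_\kappa$ such that, for large $\lambda$,*
$$\kappa*\lambda=\lambda+\delta(\kappa),\qquad \lambda*\kappa=\lambda+\delta'(\kappa).$$

*Proof.* By symmetry it suffices to treat $g(\lambda)=\kappa*\lambda$. By (2) and $c_{\kappa\lambda}^\nu=c_{\lambda\kappa}^\nu$, the function $h(\lambda)=g(\lambda)-\lambda$ takes values in the finite set of weights of $V_\kappa$.

Suppose $\lambda$ is $\mu$-deep. The injection in Lemma 3(b) has a source of size $\dim V_\mu$ and a target of at most that size. So it is a bijection, and $g(\lambda)$ is $\mu$-deep. Summing the outputs over the target gives $\sum_\beta g(\lambda+\beta)=\sum_\beta(g(\lambda)+\beta)$, where $\beta$ runs over the weights of $V_\mu$ with multiplicity. Thus
$$
h(\lambda)=\frac1{\dim V_\mu}\sum_\beta h(\lambda+\beta). \tag{3}
$$

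We now apply a maximum principle. Choose a real linear form $F$ that is injective on the weights of $V_\kappa$. Choose a translate $C\subset\Lambda$ of $\Lambda$ on which the maximum $m$ of $F\circ h$ is as small as possible. Every translate contained in $C$ has the same maximum.

Fix a finite generating set of $\Lambda$. Choose a translate $C'\subset C$ such that, for every $\lambda\in C'$ and every generator $\mu$, the weight $\lambda$ is $\mu$-deep and all the points $\lambda+\beta$ in (3) lie in $C$. If $\lambda\in C'$ and $F(h(\lambda))=m$, then (3) gives $F(h(\lambda+\mu))=m$ for every generator $\mu$. The value $m$ is attained at some $\lambda_0\in C'$. Hence $h$ has a constant value $\delta(\kappa)$ on $\lambda_0+\Lambda$.

To see that $\delta(\kappa)$ is dominant, choose a $\lambda_0^\dagger$-deep $\lambda\in\lambda_0+\Lambda$. All iterates $g^n(\lambda)$ are $\lambda_0^\dagger$-deep. Since $V_{\lambda_0^\dagger}$ has a weight $z-\lambda_0$ with $z$ central, $g^n(\lambda)-\lambda_0$ is dominant. In the partition case its entries are also nonnegative, because those of $\lambda-\lambda_0$ and of all weights of $V_\kappa$ are. So every iterate lies in $\lambda_0+\Lambda$, and $g^n(\lambda)=\lambda+n\delta(\kappa)$. This is dominant for all $n$, so $\delta(\kappa)$ is dominant. ∎

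*Proof of Proposition 1.* By Lemma 3(a), it suffices to prove $\kappa*\lambda=\kappa+\lambda$.

Associativity, with a large third factor, gives
$$
\delta(\kappa*\lambda)=\delta(\kappa)+\delta(\lambda). \tag{4}
$$
Fix $\kappa$ and a large $\lambda$. Since $\delta'(\kappa)\in\Lambda$, the product $\lambda*\kappa*\cdots*\kappa$ with $n$ factors $\kappa$ equals $\lambda+n\delta'(\kappa)$. Apply $\delta$, and use (4) and the inequality $\delta(\nu)\le\nu$. We get
$$
\delta(\lambda)+n\delta(\kappa)\le\lambda+n\delta'(\kappa)\qquad\text{for all }n.
$$
Hence $\delta(\kappa)\le\delta'(\kappa)$. By symmetry, $\delta=\delta'$.

If $\delta(\lambda)=\delta(\lambda')$, then for large $\kappa$ we have both $\kappa*\lambda=\kappa*\lambda'$ and $\lambda*\kappa=\lambda'*\kappa$. So $\delta:\Lambda\to\Lambda$ is injective by Lemma 3(d). It satisfies $\delta(\lambda)\le\lambda$, and only finitely many dominant weights lie below a given one. By induction on $\le$, $\delta$ is the identity. Now (4) reads $\kappa*\lambda=\kappa+\lambda$. ∎

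## 4. The monoid of a rule

We recover a set with the character of $V_\mu$ as a limit of multiplicity sets. Such limits are familiar in the linear setting; compare [NT].

Since free triangles are Cartan, we have injections $L_\kappa:M_{\lambda\mu}^\nu\to M_{\kappa+\lambda,\mu}^{\kappa+\nu}$. They satisfy $L_\kappa L_\eta=L_{\kappa+\eta}$. To see this, glue $(234)=m$ to Cartan triangles $(124)$ and $(014)$ with first inputs $\eta$ and $\kappa$. Then $(034)=L_\kappa L_\eta m$. By Proposition 1, $\ell_{02}=\kappa+\eta$. So $(024)$ is Cartan, and $(034)=L_{\kappa+\eta}m$. In particular $L_0$ is an injective idempotent, hence the identity.

Define
$$
B(\mu)=\varinjlim_{\lambda}\ \bigsqcup_\nu M_{\lambda\mu}^\nu ,
$$
the direct limit along the maps $L_\kappa$. Give the class of $m\in M_{\lambda\mu}^\nu$ the weight $\nu-\lambda$. By (2), $B(\mu)$ has the character of $V_\mu$. If $\lambda$ is $\mu$-deep, each element has exactly one representative with first input $\lambda$.

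The *depth* of $y\in B(\mu)$ is $d(y)=\mu-\operatorname{wt}y\in Q_+$. It equals the defect of any representative. The unique element of depth $0$ is denoted $u_\mu$ and called *highest*.

Let $x\in B(\lambda)$ and $y\in B(\mu)$. For large $\kappa$, represent $x$ by a triangle $(012)$ with $\ell_{01}=\kappa$, represent $y$ by a triangle $(023)$, and glue. Put
$$
t(x,y)=(123),\qquad xy=\text{the class of }(013)\text{ in }B(\ell_{13}).
$$

These do not depend on $\kappa$. To check this, add a vertex $v<0$ by gluing a Cartan triangle $(v03)$ with first input $\eta$. By Proposition 1, $(v02)$ is Cartan too. Thus $(v12),(v23),(v13)$ are the images under $L_\eta$ of $(012),(023),(013)$. The tetrahedron $v123$ is therefore the one obtained from $\kappa+\eta$, and it gives the same $t(x,y)$ and $xy$.

Describing tetrahedra with a fixed large $\ell_{01}$ by their two pairs of faces, we obtain a weight-preserving bijection
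$$
\Phi:B(\lambda)\times B(\mu)\to\bigsqcup_\nu M_{\lambda\mu}^\nu\times B(\nu),\qquad \Phi(x,y)=(t(x,y),xy).
$$
In terms of depths,
$$
d(x)+d(y)=\operatorname{defect}t(x,y)+d(xy). \tag{5}
$$
Gluing representatives $(012),(023),(034)$ of $w,x,y$ gives
$$
(wx)y=w(xy),\qquad A\big(t(w,x),\,t(wx,y)\big)=\big(t(x,y),\,t(w,xy)\big). \tag{6}
$$
Proposition 1 now has three consequences.

- **(P1)** If $xy$ is highest, then $x$ is highest.
- **(P2)** The triangle $t(x,u_\mu)$ is Cartan. So $x\mapsto xu_\mu$ is a depth-preserving injection $B(\lambda)\to B(\lambda+\mu)$.
- **(P3)** If $t(w,xy)$ is Cartan, then $t(w,x)$ is Cartan.

## 5. The strings through highest elements

Fix a simple root $\alpha_i$. Let
$$D(\lambda)=\{x\in B(\lambda):d(x)\in\mathbb N\alpha_i\},\qquad D=\bigsqcup_\lambda D(\lambda).$$
For $x\in D(\lambda)$ write $d(x)=p(x)\alpha_i$ and $q(x)=\lambda(i)-p(x)$, so that $(\operatorname{wt}x)(i)=q(x)-p(x)$.

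The character shows that $D(\lambda)$ has exactly one element for each $p=0,\dots,\lambda(i)$. We regard it as an $i$-string on which $f_i$ raises $p$ by one. Thus $\varepsilon_i=p$ and $\varphi_i=q$.

By (5), $D$ is closed under products. By (2), a triangle with inputs $(\lambda,\mu)$ and defect $r\alpha_i$ exists exactly when $0\le r\le\min(\lambda(i),\mu(i))$, and it is then unique. We deduce three facts for $x\in D$.

- **(D1)** $p(xu_\kappa)=p(x)$ and $q(xu_\kappa)=q(x)+\kappa(i)$.
- **(D2)** If $\eta\in\Lambda^i$, then $t(u_\eta,x)$ is Cartan and $u_\eta x=xu_\eta$.
- **(D3)** $u_\kappa x$ is highest if and only if $\kappa(i)\ge p(x)$.

Fact (D1) follows from (P2). In (D2), the defect of $t(u_\eta,x)$ is $r\alpha_i$ with $r\le\eta(i)=0$. So $u_\eta x$ and $xu_\eta$ have the same depth in the same string.

For (D3), if $u_\kappa x$ is highest, then $t(u_\kappa,x)$ has defect $p(x)\alpha_i$, so $p(x)\le\kappa(i)$. Conversely, suppose $x\in D(\lambda)$ and $p(x)\le\kappa(i)$. Let $m$ be the triangle with inputs $(\kappa,\lambda)$ and defect $p(x)\alpha_i$, and let $\nu$ be its output. By (P1) and (5), $\Phi^{-1}(m,u_\nu)=(u_\kappa,x)$.

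An *$i$-morphism* is a map commuting with $e_i$ and $f_i$, with $0\mapsto0$. On a product of an unstructured set with a crystal, the operators act on the crystal.

**Lemma 5.** *The map $\Phi:D(\lambda)\otimes D(\mu)\to\bigsqcup_\nu M_{\lambda\mu}^\nu\times D(\nu)$ is an $i$-morphism.*

*Proof.* Put
$$p^0=\varepsilon_i(x\otimes y)=p(x)+\max\big(0,\,p(y)-q(x)\big).$$
The strings of $D(\lambda)\otimes D(\mu)$ are the level sets of $p(x)+p(y)-p^0$, and $p^0$ is the position in the string. By (5), it therefore suffices to show that $p(xy)=p^0$.

By (P1) and (D3), $(u_\kappa x)y$ is highest exactly when $\kappa(i)\ge p(x)$ and $\kappa(i)+q(x)-p(x)\ge p(y)$. Comparing with (D3) for $u_\kappa(xy)$ gives
$$
\kappa(i)\ge p(xy)\iff\kappa(i)\ge p^0\qquad(\kappa\in\Lambda). \tag{7}
$$
The set $\{\kappa(i):\kappa\in\Lambda\}$ is $\mathbb N$ or $2\mathbb N$. In the first case, which includes $GL_n$ and all simply connected groups, we are done.

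In the second case $\Lambda=P_+$, and $p\equiv q\pmod 2$ on $D$. By (5), $\Phi$ maps $D(\lambda)\times D(\mu)$ bijectively onto a union of strings, one of size $\lambda(i)+\mu(i)-2r+1$ for each $0\le r\le\min(\lambda(i),\mu(i))$. These are also the string sizes in the tensor product. Hence $p(xy)$ and $p^0$ have the same sum over all pairs, and it suffices to prove $p(xy)\ge p^0$.

If $p^0$ is odd, use (7) with $\kappa(i)=p^0-1$. Suppose $p^0$ is even.

We use the following factorization. If $w\in D(\tau)$ and $q(w)$ is even, choose $\kappa\in\Lambda$ with $\kappa(i)=q(w)$, and then $\eta\in\Lambda^i$ with $\tau+\eta-\kappa$ dominant. By (D1), $wu_\eta=w'u_\kappa$, where $w'\in D(\tau+\eta-\kappa)$ and $p(w')=p(w)$. Note that multiplication by $u_\eta$ on either side changes neither $p$ nor $q$.

- If $p(y)\le q(x)$, then $p(x)=p^0$ is even, so $q(x)$ is even. Factoring $x$ and using (D2) gives $u_\eta xy=x'(u_\kappa y)$. By (D3), $u_\kappa y$ is highest. Hence $p(xy)=p(x')=p^0$.
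- If $p(y)>q(x)$, then $p(y)\equiv p^0$ is even, so $q(y)$ is even. Factoring $y$ gives $xyu_\eta=(xy')u_\kappa$, so $q(xy)\ge q(y)$. Additivity of weights gives $p(xy)=p^0+q(xy)-q(y)\ge p^0$. ∎

## 6. Crystal operators

Keep $i$ fixed. Call $\kappa\in\Lambda^i$ *adapted to $\mu$* if $\kappa(j)\ge\varepsilon_j(b)$ for all $j\ne i$ and all $b\in K(\mu)$. By (2), the summands of $V_\kappa\otimes V_\mu$ then have highest weights $\kappa+\operatorname{wt}b$, where $\varepsilon_i(b)=0$. Hence
$$
\sum_\nu c_{\kappa\mu}^\nu\,(\nu(i)+1)=\sum_{\varepsilon_i(b)=0}(\varphi_i(b)+1)=\dim V_\mu. \tag{8}
$$

**Lemma 6.** *If $\kappa$ is adapted to $\mu$, then $\psi_\kappa(y)=\Phi(u_\kappa,y)$ defines a bijection*
$$\psi_\kappa:B(\mu)\to\bigsqcup_\nu M_{\kappa\mu}^\nu\times D(\nu).$$

*Proof.* By (8), both sets have $\dim V_\mu$ elements. Since $\Phi$ is a bijection, it suffices to show that if $x\in B(\kappa)$ and $xy\in D$, then $x=u_\kappa$.

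Let $\gamma=d(x)$, and let $N_n$ be the number of elements of depth $\gamma$ in $B(n\kappa)$. By (P2), $N_n$ is nondecreasing. It is bounded by Kostant's partition function at $\gamma$. Choose $n$ with $N_n=N_{n+1}$, and put $\eta=n\kappa\in\Lambda^i$.

By (D2), $t(u_\eta,xy)$ is Cartan. By (P3), so is $t(u_\eta,x)$. Thus $u_\eta x$ has depth $\gamma$ in $B(\eta+\kappa)$. By (P2) and the choice of $n$, it equals $x'u_\kappa$ for some $x'\in B(\eta)$. The triangle $t(x',u_\kappa)$ is also Cartan, so $\Phi(u_\eta,x)=\Phi(x',u_\kappa)$. Hence $x=u_\kappa$. ∎

Define $e_i$ and $f_i$ on $B(\mu)$ by transporting the strings $D(\nu)$ along $\psi_\kappa$.

This does not depend on $\kappa$. Let $\eta\in\Lambda^i$. By (D2) and (6), $t(u_{\eta+\kappa},y)=L_\eta\, t(u_\kappa,y)$. Moreover, $u_{\eta+\kappa}y=u_\eta(u_\kappa y)$ has the same $p$ and $q$ as $u_\kappa y$. So $\kappa$ and $\eta+\kappa$ define the same ordered strings. Any two adapted weights can be compared through their sum.

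Since $\psi_\kappa$ shifts weights by $\kappa$ and $\kappa(i)=0$, we have $\operatorname{wt}f_iy=\operatorname{wt}y-\alpha_i$ and $\varphi_i(y)-\varepsilon_i(y)=(\operatorname{wt}y)(i)$. Doing this for every $i$ makes $B(\mu)$ a seminormal crystal.

**Proposition 7.** *The map $\Phi:B(\lambda)\otimes B(\mu)\to\bigsqcup_\nu M_{\lambda\mu}^\nu\times B(\nu)$ is an isomorphism of crystals.*

*Proof.* Fix $i$, and let $\eta$ be adapted to $\mu$.

*Step 1. For $\tau\in\Lambda$, $\Phi$ restricts to an $i$-morphism*
$$D(\tau+\eta)\otimes B(\mu)\to\bigsqcup_\pi M_{\tau+\eta,\mu}^\pi\times D(\pi).$$
By (D1), $x\mapsto xu_\eta$ is an isomorphism of strings $D(\tau)\to D(\tau+\eta)$. On $D(\tau)\otimes B(\mu)$, the map
$$
(x,y)\longmapsto\big(t(u_\eta,y),\ t(x,u_\eta y),\ xu_\eta y\big)
$$
is $\mathrm{id}\otimes\psi_\eta$ followed by maps from Lemma 5. So it is an $i$-morphism. By (6), its first two entries determine $t(xu_\eta,y)$. This proves Step 1.

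*Step 2.* Choose $\kappa_0$ adapted to $\lambda$ and to every $\nu$ with $c_{\lambda\mu}^\nu>0$. Put $\kappa=\kappa_0+\eta$. The highest weights of the summands of $V_\kappa\otimes V_\lambda$ are those for $V_{\kappa_0}\otimes V_\lambda$ shifted by $\eta$, so Step 1 applies to each of them. Composing $\psi_\kappa\otimes\mathrm{id}$ with the maps of Step 1 shows that
$$
(x,y)\longmapsto\big(t(u_\kappa,x),\ t(u_\kappa x,y),\ u_\kappa xy\big)
$$
is an $i$-morphism on $B(\lambda)\otimes B(\mu)$. Apply $A$ to the first two entries. By (6), the result is
$$
(x,y)\longmapsto\big(t(x,y),\ t(u_\kappa,xy),\ u_\kappa xy\big),
$$
which is $(\mathrm{id}\times\psi_\kappa)\circ\Phi$. Since $\psi_\kappa$ is a bijective $i$-morphism on each $B(\nu)$, the map $\Phi$ is an $i$-morphism. ∎

## 7. Existence of the isomorphism

The next lemma is a variant of Joseph's uniqueness theorem [Jo, §6.4], with an induction in the style of [Ka]. We give a proof because we do not yet know that $u_\lambda$ generates $B(\lambda)$, and because $G$ need not be simply connected.

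**Lemma 8.** *For every $\lambda\in\Lambda$, the crystals $B(\lambda)$ and $K(\lambda)$ are isomorphic.*

*Proof.* In both families, the crystal indexed by $\lambda+\kappa$ embeds in the tensor product of those indexed by $\lambda$ and $\kappa$, in either order. The embeddings commute with all operators and send $u_{\lambda+\kappa}$ to the tensor product of the highest elements. For $B$, this is Proposition 7 applied to the Cartan triangle.

Let $w,w'$ be words in the $f_j$ with $wu_\lambda\ne0$ and $w'u_\lambda\ne0$. The tensor rule gives $w(u_\lambda\otimes u_\kappa)=wu_\lambda\otimes u_\kappa$, and likewise for $w'$. Using the two embeddings, we find in either family that $w(u_\kappa\otimes u_\lambda)\neq0$ and
$$
wu_\lambda=w'u_\lambda\iff w(u_\kappa\otimes u_\lambda)=w'(u_\kappa\otimes u_\lambda). \tag{9}
$$

The *height* of an element of weight $\lambda-\sum n_j\alpha_j$ in $B(\lambda)$ or $K(\lambda)$ is $\sum n_j$. By induction on $n$, for all $\lambda$ at once, we construct weight-preserving bijections $\theta$ between the parts of $K(\lambda)$ and $B(\lambda)$ of height at most $n$, commuting with all $e_j$. The case $n=0$ is trivial.

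Suppose $\theta$ is given up to height $n$. It preserves $\varepsilon_j$, and hence $\varphi_j$. It commutes with $f_j$ as long as the height stays at most $n$. So a word of length $n+1$ kills $u_\lambda$ in one family exactly when it does in the other.

Let $w,w'$ be words of length $n+1$ that do not kill $u_\lambda$. We claim that $wu_\lambda=w'u_\lambda$ holds in one family exactly when it holds in the other. If $w$ uses only one index, weights show that in both families the equality is equivalent to $w=w'$.

Otherwise, let $f_i$ be the first operator applied in $w$. Choose $\kappa\in\Lambda^i$ with $\kappa(j)>0$ for all $j\ne i$, and apply $w$ to $u_\kappa\otimes u_\lambda$. The initial operators $f_i$ act on the right factor. The first operator $f_j$ with $j\ne i$ acts on the left factor, because $\varphi_j(u_\kappa)>0=\varepsilon_j(f_i^ku_\lambda)$. Therefore
$$w(u_\kappa\otimes u_\lambda)=b'\otimes b'',$$
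where both factors have height at most $n$. The computations in the two families thus correspond under $\theta\otimes\theta$.

By (9), $wu_\lambda=w'u_\lambda$ holds exactly when the reverse of $w'$, with each $f_j$ replaced by $e_j$, sends $b'\otimes b''$ to $u_\kappa\otimes u_\lambda$. This condition is preserved by $\theta\otimes\theta$. The claim follows.

Every element of $K(\lambda)$ has the form $wu_\lambda$. By the claim, $\theta(wu_\lambda)=wu_\lambda$ is a well-defined injection in height $n+1$. It is onto because the characters agree. By construction it matches the $f_j$-arrows from height $n$ to height $n+1$, so it commutes with the $e_j$. ∎

*Proof of existence in Theorem A.* Identify $B(\lambda)$ with $K(\lambda)$. By Proposition 7, the map
$$m\longmapsto\Phi^{-1}\big(\{m\}\times K(\nu)\big)$$
is a bijection from $M_{\lambda\mu}^\nu$ to the set of components of highest weight $\nu$ in $K(\lambda)\otimes K(\mu)$. Under it, $t(x,y)$ is the component containing $x\otimes y$, and $xy$ is the corresponding element of $K(\nu)$.

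Every pair in the domain of $A$ has the form $(t(w,x),t(wx,y))$. Formula (6) says that $A$ sends the label of the component of $(w\otimes x)\otimes y$ to the label of the component of $w\otimes(x\otimes y)$. This is the associator of the crystal rule. ∎

## 8. Uniqueness and commutativity

**Proposition 9.** *Let $M$ be the crystal rule on $\Lambda$, or the crystal rule of a symmetrizable Kac–Moody algebra. Let $\vartheta:M_{\lambda\mu}^\nu\to M_{\lambda\mu}^\nu$ be maps such that*
$$
A(m_1,m_2)=(m_3,m_4)\ \Longrightarrow\ A(\vartheta m_1,\vartheta m_2)=(\vartheta m_3,\vartheta m_4)
$$
*whenever $m_1$ is Cartan. Then $\vartheta$ is the identity.*

*Proof.* We use only the description of components preceding (2) and generation by the $f_i$. Both also hold in the Kac–Moody case. Write $[\lambda;y]$ for the component with highest element $u_\lambda\otimes y$, and write $C$ for any Cartan triangle. Necessarily $\vartheta C=C$.

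The highest element $u_\kappa\otimes u_\lambda\otimes y$ gives
$$A\big(C,[\kappa+\lambda;y]\big)=\big([\lambda;y],C\big).$$
Apply $\vartheta$ and use the injectivity of $A$. If $\vartheta[\lambda;y]=[\lambda;y']$, then $\vartheta[\kappa+\lambda;y]=[\kappa+\lambda;y']$. Hence there are weight-preserving maps $\theta:K(\mu)\to K(\mu)$ such that $\vartheta[\lambda;y]=[\lambda;\theta y]$ whenever $[\lambda;y]$ is defined.

Let $\varepsilon_i(y)=0$ and $0\le k\le\varphi_i(y)$. Choose $\lambda$ with $\lambda(i)=0$ such that $[\lambda;y]$ is defined, and put $\nu=\lambda+\operatorname{wt}y$. Since $[\lambda;\theta y]$ is defined, $\varepsilon_i(\theta y)=0$. It follows that $\varphi_i(\theta y)=\varphi_i(y)$.

We have $f_i^k(u_\lambda\otimes y)=u_\lambda\otimes f_i^ky$. So for large $\kappa$,
$$
A\big(C,[\kappa+\lambda;f_i^ky]\big)=\big([\lambda;y],\,[\kappa;f_i^ku_\nu]\big). \tag{10}
$$
The map $\theta$ fixes $f_i^ku_\nu$, which is the only element of its weight. Apply $\vartheta$ to (10), and compare with (10) for $\theta y$. This gives $\theta(f_i^ky)=f_i^k\theta(y)$.

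Thus $\theta$ commutes with every $f_i$. It fixes $u_\mu$, so it is the identity. ∎

*End of the proof of Theorem A.* Two isomorphisms from a rule to the crystal rule differ by an automorphism of the crystal rule. By Proposition 9, they are equal. ∎

*Proof of Theorem B.* A coherent family of bijections is exactly an isomorphism $M\to M^{\rm op}$. One such family $s$ exists by Theorem A. In the Kac–Moody case it exists by Savage's theorem [Sa] that the Kamnitzer–Tingley commutor satisfies the cactus axiom.

By Theorem A, Proposition 9 applies to every rule on $\Lambda$. The family $s^2$ is an automorphism of $M$, so it is the identity. If a family of maps $s'$ satisfies (1) whenever $m_1$ is Cartan, then $s^{-1}s'$ satisfies the hypothesis of Proposition 9. Hence $s'=s$. ∎

*Proof of Corollary C.* Let $\Lambda_n$ be the set of partitions with at most $n$ parts. If the output of a triangle lies in $\Lambda_n$, so do its inputs. Hence a rule on $\Lambda_{n+1}$, or on all partitions, restricts to a rule on $\Lambda_n$.

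By Theorem A, the crystal rule on $\Lambda_n$ is identified with the restriction of the one on $\Lambda_{n+1}$. Their union is a rule on all partitions. Given two rules on all partitions, the isomorphisms between their restrictions to the $\Lambda_n$ are unique, and hence compatible. They combine to give a unique isomorphism.

Apply this to the opposite rule, and to the rule with sets $M_{\lambda^t\mu^t}^{\nu^t}$. This gives the two families and their uniqueness. Their squares and their commutator are automorphisms of $M$, so they are the identity. ∎
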